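# The Erdős–Herzog–Piranian Distance-Product Problem for Large Even $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n$ points in the plane with diameter at most two, let
$$\Delta=\prod_{j\ne l}|z_j-z_l|.$$
Erdős, Herzog and Piranian asked in 1958 which configurations maximize $\Delta$. For even $n\ge4$ the regular polygon gives $n^n$ and is not optimal. We solve the problem for all sufficiently large even $n$. The maximizer is unique up to congruence, its diameter graph is an $(n-3)$-cycle with three pendant edges, and it has the symmetries conjectured by Cambie, Decadt, Dong, Hu and Tang. The maximum is $(1.30445\ldots+o(1))\,n^n$. We also prove that $\Delta<2n^n$ for every even $n\ge4$. The proof localizes maximizers using Reinhardt's perimeter bound and a reverse Ptolemy inequality, shows that they have $n$ diameters, identifies the optimal sign code analytically, and obtains uniqueness from concavity.

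## 1. Introduction

Reinhardt [9] proved that every convex $n$-gon $P$ satisfies
$$\operatorname{per}(P)\le 2n\sin\frac{\pi}{2n}\,\operatorname{diam}(P).\tag{1.1}$$
Equality is impossible when $n$ is a power of two. Guo and Luo [5], building on Mulansky and Potschka [7], found the optimal polygons for $n=16,32,64$. They prove that a maximizer has $n$ diameters, record these by a sign code, isolate one code, and prove uniqueness for that code. The third step needs a separate computation for each $n$.

We carry out this program at all large even orders for a companion problem, in which the perimeter is replaced by the product $\Delta$ of all distances. We do not settle further cases of the perimeter problem.

Let $\Delta_n$ be the maximum of $\Delta$ over $n$-point sets of diameter at most $2$. Equivalently, $\Delta_n$ is the largest absolute discriminant of a monic polynomial of degree $n$ whose roots have diameter at most $2$. Determining it is a problem of Erdős, Herzog and Piranian [4], listed as Erdős Problem 1045. Pommerenke [8] proved $\Delta_n\le2^{4(n-1)}n^n$. Danzer and Pommerenke [3] reduced the factor to a subexponential one and showed that regular polygons of even order $n\ge4$ are not optimal.

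Sothanaphan [11] and Cambie, Decadt, Dong, Hu and Tang [2] beat the regular even polygon by a constant factor. For $6\mid n$, a construction in [2] has $\Delta/n^n$ tending to
$$C_*=\frac{3^{9/4}}{8}\exp\frac{\pi^2-2\sqrt3\,\pi}{8}.$$
Conjecture 4(ii)–(iii) of [2] predicts the symmetries and the diameter graph of even maximizers, although its authors regard a general determination as out of reach. We also recall, but could not confirm, an informal online announcement by B. Hu about maximizers of extremely large order. We use nothing from it, but it may overlap Theorems 2.1 and 2.2.

A solution has to show that

1. every maximizer is close to the regular polygon;
2. every maximizer has $n$ diameters;
3. one of exponentially many sign codes is best, although neighboring codes differ only by order $n^{-2}$ in $\log\Delta$; and
4. this code carries a single maximizer.

**Contributions.**

- (a) A reverse Ptolemy inequality and a halving inequality for diagonals turn (1.1) into a stability estimate for $\Delta$. Averaging quadrilateral inequalities over diagonals goes back to Lükő [6].
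- (b) A second-order expansion gives saturation and reduces the choice of code to a quadratic form. Our trial polygons translate the main diagonals, an idea used in [2, 11].
- (c) The limiting code problem is solved by cutting the disk into sectors and applying Rogosinski's theorem.
- (d) A discrete argument excludes short runs in the code and balances the long ones.

**Verification.** No computer search is used. The decimal constants come from the explicit expressions displayed, and have not been machine-checked.

## 2. Main theorems and numerical identification

Throughout, $n=2m$ and indices are taken modulo $n$. A *code* is a sequence $f_j\in\{\pm1\}$ with $f_{j+m}=-f_j$. It is *balanced* if it is a cyclic shift of
$$(+)^{\ell_1}(-)^{\ell_2}(+)^{\ell_3}(-)^{\ell_1}(+)^{\ell_2}(-)^{\ell_3},\qquad \ell_1+\ell_2+\ell_3=m,\tag{2.1}$$
where the $\ell_\nu$ differ by at most one. All balanced codes of a given length are cyclic shifts of one another.

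**Theorem 2.1.** *For all sufficiently large even $n$, exactly one congruence class attains $\Delta_n$. It is a convex polygon $z_0\dots z_{n-1}$ whose diameters are the $m$ segments $z_jz_{j+m}$ and the $m$ segments $z_jz_{j+m+1}$ with $f_j=+1$, where $f$ is balanced. Its diameter graph is an $(n-3)$-cycle with three pendant edges. It has an axis of symmetry, and if $6\mid n$ it is invariant under rotation by $2\pi/3$.*

**Theorem 2.2.** *As $n\to\infty$ through even values, $\Delta_n/n^n\to C_*=1.30445\ldots$.*

**Theorem 2.3.** *For every even $n\ge4$, $\Delta_n<2n^n$.*

The threshold in Theorem 2.1 is not computed. The constant will appear in the form
$$\log C_*=\sum_{k\ge1\text{ odd}}\frac1{k^2(3k+1)}=0.26578\ldots,$$
an identity that follows from partial fractions.

## 3. Chord averages and a global bound

Put
$$h=\pi/n,\qquad s_k=\sin kh,\qquad \zeta_j=e^{2ijh},\qquad \Phi=\log(\Delta/n^n),$$
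so that $\Phi(\zeta)=0$. Brackets $\langle\cdot\rangle$ denote the mean over the cyclic index.

A maximizer exists by compactness, and its points are distinct. Since $\Phi$ is harmonic and nonconstant in each point, every point of a maximizer is an endpoint of a diameter. Hence a maximizer is a strictly convex polygon (see also [2]). We label it counterclockwise.

Let $g(r)=r-1-\log r\ge0$, and define
$$r_{j,k}=\frac{|z_{j+k}-z_j|}{2s_k},\qquad M_k=\langle r_{j,k}\rangle-1,\qquad L_k=\langle\log r_{j,k}\rangle,\qquad G_k=\langle g(r_{j,k})\rangle.$$
Then $L_k=M_k-G_k$. Since $L_m\le0$, we have $\Phi\le2n\sum_{k<m}L_k$. Inequality (1.1) gives
$$M_1\le\varepsilon_n:=\sec(h/2)-1.$$

**Lemma 3.1 (Reverse Ptolemy inequality).** *A convex quadrilateral of diameter at most $1$ with consecutive sides $a,b,c,d$ satisfies*
$$(ac)^2\le(1-bd)^2+\tfrac13\,bd\,(b-d)^2.$$

*Proof.* Name the vertices so that $a=AB\ge c=CD$, $b=BC$ and $d=DA$. Put $t=(1-a^2)/(bd)\ge0$. If $t\ge1$, then $ac\le a^2\le1-bd$.

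Otherwise $a+b>1$ and $a+d>1$. Keeping $a,b,d$ fixed, open the angles at $A$ and $B$ until $AC=BD=1$. Cauchy's arm lemma [1] says that opening the angles of a convex chain, up to $\pi$, does not bring its ends closer. So $c$ does not decrease, and it suffices to treat the new figure.

There the angles $\gamma_1=\angle ACB$ and $\gamma_2=\angle ADB$ have cosines $(b+td)/2$ and $(d+tb)/2$. The complex identity $(A-B)(C-D)=(A-C)(B-D)-(B-C)(A-D)$ gives
$$(ac)^2=(1-bd)^2+4bd\sin^2\frac{\gamma_1-\gamma_2}2.$$
Both cosines lie in $[0,(1+t)/2]$, so
$$4\sin^2\frac{\gamma_1-\gamma_2}2=\frac{(\cos\gamma_1-\cos\gamma_2)^2}{\sin^2\frac{\gamma_1+\gamma_2}2}\le\frac{(1-t)^2(b-d)^2}{4-(1+t)^2}\le\frac{(b-d)^2}3.\qquad\square$$

The next two lemmas are proved in Appendix A.

**Lemma 3.2.** *Let $\lambda\in\{\frac14,\frac12\}$, $0<\sigma\le\lambda$, $s=\sqrt\sigma$ and $\rho=\sigma/(1-\sigma)$. A quadrilateral as in Lemma 3.1 satisfies*
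$$(1-\sigma)\log\frac{ac}{1-\sigma}+\sigma\log\frac{bd}\sigma\le\lambda\rho\,\bigl(g(b/s)+g(d/s)\bigr).$$

**Lemma 3.3.** *Let $0<\beta\le0.18\pi$ and $\tau(\beta)=\frac12+\frac54\beta$. For $r>0$ and $0\le\omega\le\pi/2$,*
$$r\cos\omega\le r\cos\beta-(\omega-\beta)\sin\beta+\tau(\beta)\sin\beta\;g(r).$$

Apply Lemma 3.2 to $z_jz_{j+k}z_{j+m}z_{j+m+k}$, scaled by $\frac12$, and average over $j$. With $\rho=\tan^2kh$ this gives
$$L_{m-k}+\rho L_k\le\lambda\rho(1+\rho)G_k\qquad\text{whenever }s_k^2\le\lambda.\tag{3.1}$$
Put $N_k=\max(M_k-\varepsilon_n,0)$, so that $N_1=0$.

**Lemma 3.4 (Halving).** *Let $2\le k<3n/10$, $j=\lfloor k/2\rfloor$ and $l=\lceil k/2\rceil$. Then*
$$N_k\le N_j+\tan(kh/2)\,\tau(lh)\,G_j.$$

*Proof.* Let $B_p=\angle z_{p+j}z_pz_{p+k}$ and $B'_p=\angle z_{p-l}z_{p+j}z_p$. These are two angles of the triangle formed by $z_p$, $z_{p+j}$ and the crossing of $z_{p-l}z_{p+j}$ with $z_pz_{p+k}$. Hence $\omega_p=(B_p+B'_p)/2\le\pi/2$.

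Moreover, $2\omega_p$ is the angle through which the direction of a $k$-diagonal turns in $l$ steps. This direction makes one full turn in $n$ steps, so $\langle\omega_p\rangle=\beta:=lh$.

Project the path $z_p,z_{p+j},z_{p+l},z_{p+k}$ onto its chord and average over $p$. Since $\cos B_p+\cos B'_p\le2\cos\omega_p$,
$$s_k(1+M_k)\le2s_j\langle r_{p,j}\cos\omega_p\rangle+(l-j)s_1(1+M_1).$$
We have $\beta\le0.18\pi$, because $l\le3k/5$ unless $k=3$, in which case $n\ge12$. Now apply Lemma 3.3, together with
$$s_k=2s_j\cos\beta+(l-j)s_1,\qquad 2s_js_l\le1-\cos kh.\qquad\square$$

**Proposition 3.5 (Stability).** *Every strictly convex $n$-gon of diameter at most $2$, with $n\ge4$ even, satisfies*
$$\Phi+\frac n{10}\sum_{k<3n/20}G_k<\log2.$$

*Proof.* We bound $\sum_{k<m}L_k$ in pairs.

- For $k\le n/5$, (3.1) gives $L_k+L_{m-k}\le(1-\rho)M_k-H_kG_k$, where $H_k=1-\rho-\lambda\rho(1+\rho)$. With $\lambda=\frac12$ we have $H_k\ge0$, since $\rho<0.53$. For $k<3n/20$ we take $\lambda=\frac14$ and get $H_k\ge1-\frac43\rho\ge1-1.56(kh)^2$.
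- For $n/5<k<n/4$, half of (3.1) gives $L_k+L_{m-k}\le(1-\frac\rho2)M_k+\frac12M_{m-k}$. Here $\rho>\frac12$.
- For $k=n/4$, (3.1) gives $L_k\le\frac13M_k$.

Let $\nu_k$ be the resulting coefficient of $M_k$. Then
$$\sum\nu_k\le\frac n4-\frac12+\frac14\Bigl(\frac n{20}+1\Bigr)<\frac{21n}{80}.$$

Put $\mu_k=\frac{9n}{20k}-1$ for $k<3n/10$, and $\mu_k=0$ otherwise. The list shows that $\nu_k\le\min(1,\mu_k)$. Also $\mu_k=1+2\mu_{2k}$ when $2k<3n/10$. So $\nu_k\le\mu_k-\mu_{2k}-\mu_{2k+1}$ for all $k$, and
$$\sum\nu_kN_k\le\sum_{k\ge2}\mu_k\bigl(N_k-N_{\lfloor k/2\rfloor}\bigr).$$

Insert Lemma 3.4. For $k<3n/10$ we have $\frac54\mu_k\tan(kh/2)\le0.676\,(1.42-kh)$. Put $\alpha=jh<0.15\pi$, and apply the arithmetic–geometric mean inequality to the term $k=2j+1$. The coefficient of $G_j$ is then at most
$$0.676\Bigl[(1.42-2\alpha)(\alpha+0.4)+\tfrac14(1.82-\alpha)^2\Bigr]\le0.95-1.59\alpha^2\le H_j-\tfrac1{20}.$$
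Therefore
$$\Phi+\frac n{10}\sum_{k<3n/20}G_k\le\frac{21}{40}n^2\varepsilon_n\le\frac{21}{40}\cdot16\,\varepsilon_4<0.6925<\log2.\qquad\square$$

This proves Theorem 2.3.

## 4. Localization near the regular polygon

From now on $n\to\infty$. Constants in $O(\cdot)$ and $\lesssim$ are absolute, and all estimates are uniform over maximizers.

### 4.1. The second-order expansion

Write a cyclic sequence as $u=\sum_p\hat u_p\zeta^p$, and let $|p|$ denote the distance from $p$ to $n\mathbb Z$. Put
$$Tu_{jl}=\frac{u_j-u_l}{\zeta_j-\zeta_l},\qquad Du_j=Tu_{j,j+1},\qquad\|u\|^2=\sum|Tu|^2.$$
Sums involving $T$ run over ordered pairs $j\ne l$. For $k\le m$,
$$Tu_{j,j+k}=\sum_{l=0}^{k-1}\frac{s_1}{s_k}e^{i(2l+1-k)h}Du_{j+l}.\tag{4.1}$$
These weights have sum $1$, positive real parts, and total modulus at most $\pi/2$. Hence
$$\max|Tu|\lesssim\max|Du|,\qquad\langle|Tu_{j,j+k}|^q\rangle\lesssim\langle|Du|^q\rangle\quad(q=1,2,4).\tag{4.2}$$

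Expand $(T\zeta^p)_{jl}=\sum_{a+b=p-1}\zeta_j^a\zeta_l^b$, sum over all $j,l$, and subtract the diagonal. This gives
$$\begin{gathered}\sum Tu=n(n-1)\hat u_1,\qquad\|u\|^2=n\sum_{p=1}^{n-1}p(n-p)|\hat u_p|^2,\\ \sum(Tu)^2=n(n-1)\hat u_1^2-n\sum_{p=2}^{n-2}(p-1)(n-p-1)\hat u_{1+p}\hat u_{1-p}.\end{gathered}\tag{4.3}$$

Define $\kappa_0=\kappa_{\pm1}=0$ and
$$\kappa_p=\frac{(p-1)(n-p-1)s_1^2}{n\,s_{p-1}s_{p+1}}\quad(2\le p\le n-2),\qquad Q(v)=n^2\sum_p\kappa_p|\hat v_p|^2.$$
Then $\kappa_{-p}=\kappa_p$. For $2\le p\le m$,
$$\kappa_p\asymp\frac1p,\qquad\kappa_p=\frac1{p+1}+O(n^{-1}),\qquad\kappa_{p+2}-\kappa_p=O(p^{-2}).\tag{4.4}$$

We have $\widehat{Du}_p=e^{iph}\hat u_{p+1}s_{p+1}/s_1$. In particular, a sequence has the form $Du$ exactly when its coefficient at $p=-1$ vanishes. We call this the *closure condition*. Writing $Du=X+iY$, we obtain from (4.3)
$$\operatorname{Re}\sum(Tu)^2=n(n-1)\operatorname{Re}\hat u_1^2+Q(X)-Q(Y),\tag{4.5}$$
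$$\|u\|^2=n^2\sum_{p\ne-1}\kappa'_p|\widehat{Du}_p|^2,\tag{4.6}$$
where $\kappa'_p\asymp(1+|p|)^{-1}$, and $\kappa'_p/\kappa_p=1+O(1/|p|)$ for $|p|\ge2$. Closure gives $|\hat X_1|=|\hat Y_1|$, so
$$\|u\|^2\lesssim n^2|\hat u_1|^2+Q(X)+n^2\langle Y^2\rangle.\tag{4.7}$$

Finally, put $E(t)=\log|1+t|-\operatorname{Re}(t-t^2/2)$. Then
$$\Phi(\zeta+w)=n(n-1)\operatorname{Re}\hat w_1-\tfrac12\operatorname{Re}\sum(Tw)^2+\mathcal E,\qquad\mathcal E=\sum E(Tw).\tag{4.8}$$

### 4.2. Coarse localization

Normalize a maximizer by $\hat z_0=0$ and $\hat z_1\ge0$. Put $w=z-\zeta$ and $Dw=X+iY$.

**Lemma 4.1.** *We have $\|w\|=O(1)$ and $\langle Y^2\rangle\le(\frac38+o(1))h^2$. There are $c_0>0$ and $P_n\to\infty$ such that*
$$\mathcal E\le(\tfrac12-c_0)\|w^{\rm hi}\|^2+o(\|w\|^2),\tag{4.9}$$
*where $w^{\rm hi}$ consists of the terms $\hat w_{p+1}\zeta^{p+1}$ with $|p|>P_n$.*

*Proof.* Since $\Phi(z)\ge0$, Proposition 3.5 gives
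$$\sum_j\sum_{k<3n/20}g(r_{j,k})<7.\tag{4.10}$$
Thus $r_{j,1}\asymp1$ and $Tz=O(1)$. The piecewise linear curves $2jh\mapsto z_j$ are therefore uniformly Lipschitz.

By (4.10), any limit curve has the same chord lengths as $e^{i\theta}$ on all arcs of length less than $3\pi/10$. Overlapping arcs determine the same isometry, so orientation and normalization force the limit to be $e^{i\theta}$. Hence $\max|w|\to0$.

Choose $\eta_n\to0$ so slowly that $Tw=o(1)$ on pairs with $|j-l|\ge\eta_nn$. On those pairs $E(Tw)=o(|Tw|^2)$. Call the other pairs short. Chord directions of a convex polygon are monotone in both endpoints, so $\arg Tz=o(1)$ on short pairs too.

With $r=|1+t|$ we have
$$E(t)=(\operatorname{Re}t)^2-\tfrac12(r-1)^2-g(r).$$
For $t=Tw$ we know that $r-1=\operatorname{Re}t+o(|t|)$ and $g(r)\gtrsim(r-1)^2$. So $E(Tw)\le(\frac12-c_0)|Tw|^2$ for some $c_0\in(0,\frac12)$. Take $P_n=\eta_n^{-1/2}$. By (4.2) and (4.6), the sum of $|T(w-w^{\rm hi})|^2$ over short pairs is $O(\eta_n^{1/2}\|w\|^2)$. This proves (4.9).

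Next write $Dz_j=r_je^{i\chi_j}$, so that $|\chi_j|\asymp|Y_j|$. Convexity gives $\chi_{j+1}\ge\chi_j-2h$. Compare $\chi_j$ with the next $L=\lfloor n^{1/4}\rfloor$ values if it is positive, and with the previous $L$ values otherwise. This gives
$$\max\chi_j^2\le\frac2L\sum\chi_j^2+8L^2h^2=o\Bigl(\sum Y_j^2+n^{-1}\Bigr).$$
For each fixed $\delta>0$, (4.10) allows only boundedly many $r_j>1+\delta$. Hence $\langle Y^2/r\rangle\ge(1-o(1))\langle Y^2\rangle-o(h^2)$. Since $r\cos\chi\le r-Y^2/(2r)$, Reinhardt's bound yields
$$\hat w_1=\langle r\cos\chi\rangle-1\le(\tfrac18+o(1))h^2-(\tfrac12-o(1))\langle Y^2\rangle.$$

By (4.4) and (4.6),
$$Q(Y)\le(\tfrac13+o(1))n^2\langle Y^2\rangle,\qquad\|w^{\rm hi}\|^2\le(1+o(1))Q(X)+o(n^2\langle Y^2\rangle).$$
Insert these bounds in (4.8), and absorb the error in (4.9) by (4.7). We get
$$0\le\Phi(z)\le\frac{\pi^2}8+o(1)-(\tfrac13-o(1))n^2\langle Y^2\rangle-\frac{c_0}2Q(X)-\frac14n^2\hat w_1^2.$$
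The remaining assertions follow, again using (4.7). $\square$

### 4.3. The diameter constraints

Split $w=e+c$, where $e_{j+m}=-e_j$ and $c_{j+m}=c_j$. Thus $c_j$ is the midpoint of $z_jz_{j+m}$. Put
$$Dc=x+iy,\qquad\bar\zeta_je_j=-\varrho_j+i\phi_j,\qquad t_j=\tfrac12\bigl(1-|\zeta_j+e_j|^2\bigr)=\varrho_j-\tfrac12|e_j|^2.$$
The constraint $|z_j-z_{j+m}|\le2$ gives $0\le t_j\le\varrho_j$. Also $\hat w_1=\hat e_1=-\langle\varrho\rangle$ and $n^2\langle|e|^2\rangle\lesssim\|e\|^2$.

Since $\operatorname{Re}(\hat e_{1+p}\hat e_{1-p})=|\hat\varrho_p|^2-|\hat\phi_p|^2$, formula (4.3) gives
$$\operatorname{Re}\sum(Te)^2\ge B(e)-2\|\varrho\|^2,\tag{4.11}$$
where
$$B(e)=n(n-1)\hat e_1^2+n\sum_{p=2}^{n-2}(p-1)(n-p-1)|\hat e_{p+1}|^2.$$
Only even $p$ occur, so $B(e)\ge\frac13\|e\|^2$ and $B(e)\ge(1-o(1))\|e^{\rm hi}\|^2$.

Shifting both indices by $m$ fixes $Te$ and negates $Tc$. Hence (4.8) becomes
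$$\Phi=-n(n-1)\langle\varrho\rangle-\tfrac12\operatorname{Re}\sum(Te)^2-\tfrac12Q(x)+\tfrac12Q(y)+\mathcal E.\tag{4.12}$$
For the same reason, $\mathcal E$ is the sum of
$$E(\alpha)+\tfrac12\log\Bigl|1-\frac{\gamma^2}{(1+\alpha)^2}\Bigr|+\tfrac12\operatorname{Re}\gamma^2,\qquad(\alpha,\gamma)=(Te,Tc).\tag{4.13}$$
For small arguments, (4.13) is $O(|\alpha|^3+|\alpha||\gamma|^2+|\gamma|^4)$, and its gradient in $\gamma$ is $O(|\alpha||\gamma|+|\gamma|^3)$.

For $1\le k<m$, put
$$b=\cos kh+\tfrac12(e_j+e_{j+k})\exp(-i(2j+k)h).$$
With $T$ evaluated at $(j,j+k)$, the parallelogram law gives
$$\tfrac14|z_j-z_{j+k+m}|^2=1-t_j-t_{j+k}-s_k^2\bigl(|1+Te|^2-|Tc|^2\bigr)+2s_k\operatorname{Im}(\bar b\,Tc).\tag{4.14}$$
Replacing $j$ by $j+m$ changes only the sign of the last term. For $k=1$, writing $b=b_j$, these two diameter constraints are therefore equivalent to
$$|\operatorname{Im}(\bar b_jDc_j)|\le\frac{s_1}2\bigl(|1+De_j|^2-|Dc_j|^2\bigr)+\frac{t_j+t_{j+1}}{2s_1}.\tag{4.15}$$

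Call a family of configurations *near-regular* if, uniformly in $j$,
$$t_j\ge0,\qquad|De_j|+|x_j|\lesssim n^{-1},\qquad|e_j|\lesssim n^{-3/2},\qquad|y_j|\le h/2+o(h).$$
In that case (4.1) gives $|\operatorname{Im}Tc|\le h/2+o(h)+O(s_k/n)$. For $k\ge2$, the right side of (4.14) is then at most
$$1-(1-o(1))s_k^2+(1+o(1))hs_k<1.$$
So for near-regular configurations only (4.15) has to be checked.

### 4.4. Fine localization

For a code $f$, put $S(f)=\sum_p\kappa_p|\hat f_p|^2$.

**Lemma 4.2.** *Every code $f$ satisfies $\log(\Delta_n/n^n)\ge\frac{\pi^2}8S(f)-O(n^{-2})$.*

*Proof.* Take $e=0$ and $y=\frac h2f$. Let $x$ be the real first harmonic, of size $O(h)$, for which $x+iy$ satisfies closure. This configuration is near-regular and satisfies (4.15) up to $O(h^3)$. Its diameter is thus at most $2+O(h^4)$, and rescaling costs $O(n^{-2})$ in $\Phi$. Finally, $Q(x)=0$, and $\mathcal E=O(n^{-2})$ by (4.13). $\square$

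For a maximizer, put $V=\sum_p\kappa_p\hat y_p\zeta^p$. Only odd $p$ occur, and $\sum_{p\text{ odd}}\kappa_p^2\to\frac12(\frac{\pi^2}6-1)<\frac13$. Since $\langle y^2\rangle\le\langle Y^2\rangle$, Cauchy–Schwarz gives
$$\max|V|\le h/2.\tag{4.16}$$

**Proposition 4.3.** *Every maximizer satisfies*
$$R^2:=\|e\|^2+Q(x)+n^2\langle\varrho\rangle=O(n^{-2}).$$
*Maximizers are near-regular, and $\Phi(z)=\frac12Q(y)+o(1)$.*

*Proof.* Lemma 4.1 gives $\max|Y|+\max|e|\lesssim n^{-1/2}$. Since
$$\varrho_{j+1}-\varrho_j=2s_1\operatorname{Im}De_j+O(h\max|e|),$$
we have $|T\varrho|\lesssim n^{-1/2}$. As $\varrho\ge0$,
$$\|\varrho\|^2\lesssim n^{-1/2}\sum_{j\ne l}\frac{\varrho_j+\varrho_l}{|\zeta_j-\zeta_l|}\lesssim n^{3/2}\log n\,\langle\varrho\rangle=o(R^2).$$

Split $c=c'+c''$, where $Dc'$ is $x$ without its first harmonic. By (4.7) and closure,
$$\|c'\|\lesssim R,\qquad|Dc''|\lesssim h+|y|,\qquad\langle|Dc|^2\rangle\lesssim h^2+R^2/n.$$
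The constraint (4.15) now gives
$$|y_j|\le\frac h2+h\operatorname{Re}De_j+\frac{t_j+t_{j+1}}{\sin2h}+\xi_j,\tag{4.17}$$
where $0\le\xi_j\lesssim h^3+h|De_j|^2+(|e_j|+|e_{j+1}|)|Dc_j|$. By Cauchy–Schwarz,
$$n\langle\xi\rangle\lesssim n^{-2}+R/n+n^{-1/2}R^2.$$

Choose a code $f$ with $fV=|V|$. Convexity of $Q$ gives
$$\tfrac12Q(y)-\tfrac{\pi^2}8S(f)\le n^2\bigl\langle(|y|-h/2)\,|V|\bigr\rangle.$$
We bound the right side by (4.16) and (4.17). The terms in $t$ contribute at most $(\frac12+o(1))n^2\langle\varrho\rangle$. Next, $\bigl\||V|\bigr\|^2\le\|V\|^2\lesssim Q(y)=O(1)$, so
$$\sum_p(1+|p|)\bigl|\widehat{|V|}_p\bigr|^2\lesssim n^{-2}.$$
By (4.6) and Cauchy–Schwarz, the term in $De$ contributes $O(R/n)$. Combining Lemma 4.2 with (4.11) and (4.12), we obtain
$$\tfrac13n^2\langle\varrho\rangle+\tfrac12B(e)+\tfrac12Q(x)\le\mathcal E+O(n^{-2}+R/n)+o(R^2).\tag{4.18}$$

We use (4.18) twice. First, (4.9) gives $\mathcal E\le(\frac12-c_0)(B(e)+Q(x))+o(1)$. Hence $R=o(1)$, and so $Te$ and $Tc$ tend to zero uniformly.

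Second, (4.17) has the form $|y_j|\le O(h)+\xi'_j$ with $n\langle\xi'\rangle\lesssim R^2+n^{-2}$. Since $\max|y|\lesssim n^{-1/2}$, it follows that $n^2\langle y^4\rangle\lesssim n^{-2}+n^{-1/2}R^2$. By (4.2),
$$\sum|Tc|^4\lesssim\|c'\|^4+n^2\langle|Dc''|^4\rangle\lesssim n^{-2}+o(R^2).$$
Now (4.13) gives $|\mathcal E|\le O(n^{-2}+R/n)+o(R^2)$, and (4.18) yields $R=O(1/n)$.

In particular $\sum t_j=O(n^{-3})$. The bounds on $De$, $x$ and $e$ follow from $\|e\|+\|c'\|=O(1/n)$, and the bound on $y$ then follows from (4.17). The formula for $\Phi$ follows from (4.12). $\square$

## 5. Saturation of a maximizer

Put $K(\ell)=\sum_{p\text{ odd}}\kappa_p\cos2p\ell h$. By (4.4), $K(0)=\log n+O(1)$.

**Proposition 5.1 (Saturation).** *For large $n$, every maximizer has a code $f$ such that its diameters are exactly the segments $z_jz_{j+m}$ and the segments $z_jz_{j+m+1}$ with $f_j=+1$. Moreover, $\Phi(z)=\frac{\pi^2}8S(f)+o(1)$, and $U=\sum_p\kappa_p\hat f_p\zeta^p$ satisfies*
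$$f_jU_j\ge\frac{2K(0)}n-O(n^{-3/2})\qquad\text{for all }j.\tag{5.1}$$

*Proof.* Fix $e$ and $x_j$. The values of $y_j$ allowed by (4.15) form an interval, being a line section of an intersection of two disks. Its endpoints are $\pm h/2+\epsilon_j^\pm$, where
$$|\epsilon_j^\pm|\lesssim h^3+h\bigl(|De_j|+|e_j|+|e_{j+1}|\bigr)+(t_j+t_{j+1})/h.$$
Proposition 4.3 gives $\sum_j|\epsilon_j^\pm|^2\lesssim n^{-4}$.

Move $y_j$ by $s$ within this interval, and move $y_{j+m}$ by $-s$. Restore closure by adding to $x$ a first harmonic of size $O(|s|/n)$. The configuration stays near-regular. This repair violates (4.15) by at most $O(|s|n^{-5/2})$, so rescaling to diameter $2$ costs $O(|s|n^{-3/2})$ in $\Phi$.

By (4.2), the change $\delta c$ satisfies $\|\delta c\|\lesssim n^{1/2}|s|$ and $\sum|T\delta c|\lesssim n|s|$. By (4.13), $\mathcal E$ changes by
$$O\Bigl(n^{-1}\|e\|\,\|\delta c\|+n^{-3}\sum|T\delta c|\Bigr)=O(|s|n^{-3/2}).$$
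The only other term of (4.12) that changes is $\frac12Q(y)$. Maximality therefore gives
$$2nsV_j+2K(0)s^2\le O(|s|n^{-3/2}).\tag{5.2}$$

Let $f_j$ be the sign of an endpoint nearest to $y_j$. Moving to the other endpoint, at distance $|s|\ge h/3$, gives
$$nf_jV_j\ge K(0)|s|-O(n^{-3/2}).\tag{5.3}$$
The right side is much larger than $n^{-3/2}$. By (5.2), no move toward the nearest endpoint is possible. So $y_j$ is that endpoint, and by (4.14) the corresponding segment is a diameter.

Consequently $|s|=h+O(n^{-2})$ in (5.3), and $\langle(y-\frac h2f)^2\rangle\lesssim n^{-5}$. It follows that $V=\frac h2U+O(n^{-5/2})$. This gives (5.1) and the formula for $\Phi(z)$.

It remains to show that $t_j=0$. Suppose $t_j>0$, and move $z_j,z_{j+m}$ by $\pm\lambda\zeta_j$, with $\lambda\downarrow0$ and $n$ fixed. Since $Tz=1+O(1/n)$,
$$2\operatorname{Re}\sum_{l\ne j}\frac{\zeta_j}{z_j-z_l}=n+O(\log n).$$
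So $\Phi$ gains $(2+o(1))n\lambda$.

Two diameters, those given by (4.15) at $j-1$ and $j$, lengthen by at most $\lambda$. Move $y_{j-1}$ and $y_j$ inward by $2\lambda/(3h)$, repairing closure and rescaling as above. By (4.14), this shortens both diameters by $(\frac43+o(1))\lambda$. By (4.16), it costs at most $(\frac43+o(1))n\lambda$ in total. The net gain is positive, a contradiction. $\square$

## 6. The saturated code problem

### 6.1. The limiting problem

For a function $F$ on $\mathbb R/2\pi\mathbb Z$, put
$$S_\infty(F)=\sum_{p\in\mathbb Z,\ |p|\ge3}\frac{|\hat F_p|^2}{|p|+1}.$$
Let
$$S_*=S_\infty(\operatorname{sgn}\sin3\theta)=\frac8{\pi^2}\log C_*=0.2154\ldots.$$

We use Rogosinski's theorem [10]: if $\sum a_kz^k$ is subordinate to $\sum b_kz^k$ in the unit disk, then $\sum_{k=1}^N|a_k|^2\le\sum_{k=1}^N|b_k|^2$ for every $N$.

**Proposition 6.1.** *If $-1\le F\le1$ and $F(\theta+\pi)=-F(\theta)$, then $S_\infty(F)\le S_*$. Equality holds only for translates of $\operatorname{sgn}\sin3\theta$.*

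*Proof.* Assume $S_\infty(F)\ge S_*$. By continuity, we may translate so that $F$ is orthogonal to $\operatorname{sgn}\cos3\theta$ and $\int F\sin3\theta\ge0$.

In this proof $\langle\cdot\rangle$ is the mean over $I=[-\pi/6,\pi/6]$. For $\nu=0,1,2$, define
$$u_\nu(\theta)=F(\theta+2\pi\nu/3),\qquad\mu_\nu=\langle u_\nu\rangle,\qquad\langle u_\nu\sin3\theta\rangle=\tfrac2\pi(1-\delta_\nu).$$
Then $\sum\mu_\nu=0$ and $\delta_\nu\ge0$. We must show that every $\delta_\nu$ vanishes.

*A first bound.* Let $P_s$, $P_c$ and $P_9$ be the mean squares of the components of $F$ along $\sin3\theta$, along $\cos3\theta$, and in frequencies $|p|\ge9$. Orthogonality and Cauchy–Schwarz give $P_c\le(\frac{\pi^2}8-1)P_9$. Hence
$$S_*\le\frac{P_s+P_c}4+\frac{P_9}{10}+\frac{1-P_s-P_c-P_9}6\le\frac16+\frac{P_s}{12}.$$
Since $P_s=\frac8{\pi^2}(1-\frac13\sum\delta_\nu)^2$, we get $\sum\delta_\nu\le0.46$.

*Cutting into sectors.* For $u$ on $I$ and $k\ge1$, put
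$$u^{(k)}=\langle u\sqrt2\cos3k(\theta+\pi/6)\rangle,\qquad[u,u']=\sum_{k\ge1}\frac{u^{(k)}u'^{(k)}}{3k+1},\qquad[u]=[u,u].$$
Since $\sum\mu_\nu=0$, there is a first harmonic $q$ whose translates
$$q_\nu(\theta)=q(\theta+2\pi\nu/3)=A_\nu\cos\theta+B_\nu\sin\theta$$
have means $\mu_\nu$. Here
$$A_\nu=\frac\pi3\mu_\nu,\qquad\sum q_\nu=0,\qquad\sum B_\nu^2=\sum A_\nu^2,\qquad\max B_\nu^2\le\frac23\sum A_\nu^2.$$

Extend $v=\sum_{|p|\ge3}\hat F_pe^{ip\theta}/(|p|+1)$ harmonically to the disk. As $v$ is orthogonal to $q$,
$$2\pi S_\infty(F)=\int_0^{2\pi}\bigl(2(F-q)v-v^2\bigr)\,d\theta-\int_{\mathbb D}|\nabla v|^2.$$
On the sector over $I$,
$$\frac3\pi\int|\nabla v|^2\ge\sum_k\int_0^1\Bigl((\partial_rv^{(k)})^2+\frac{9k^2}{r^2}(v^{(k)})^2\Bigr)r\,dr\ge\sum_k3k\,v^{(k)}(1)^2.$$
Apply this to all six sectors and complete the squares. Since $u_\nu-q_\nu$ has mean zero, we obtain
$$3S_\infty(F)\le\sum_\nu[u_\nu-q_\nu]=\sum_\nu\bigl([u_\nu]+2[d_\nu,q_\nu]+[q_\nu]\bigr),\tag{6.1}$$
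where $d_\nu=\operatorname{sgn}\theta-u_\nu$.

*One sector.* Drop the index $\nu$. The function $\mu+\sqrt2\sum u^{(k)}z^k$ takes values in the strip $|\operatorname{Re}|<1$. It is therefore subordinate to a conformal map onto that strip with value $\mu$ at $0$. Such a map has coefficients $4\sin(k\psi)/(\pi k)$, where $\psi=\frac\pi2(1+\mu)$.

Rogosinski's theorem with $N=1$ gives $1-\delta\le\sin\psi\le1-\mu^2$, so $\mu^2\le\delta$. Using all $N$ and summing by parts gives
$$\frac{\pi^2}8[u]\le\Psi(\psi)-\frac3{28}\bigl(\sin^2\psi-(1-\delta)^2\bigr),\qquad\Psi(\psi)=\sum_{k\ge1}\frac{\sin^2k\psi}{k^2(3k+1)}.$$
The function $\Psi$ is symmetric about $\pi/2$. For $\psi\le\pi/2$,
$$\Psi'(\psi)=\int_0^1\arg\frac1{1-r^3e^{2i\psi}}\,dr\ge\sin2\psi\int_0^1\frac{r^3\,dr}{1+r^3}\ge0.164\sin2\psi.$$
Thus $\Psi(\psi)\le\log C_*-0.164\cos^2\psi$. Since $\cos^2\psi\ge\mu^2$ and $\delta\le0.46$,
$$[u]\le S_*-0.0868\,\delta(2-\delta)-0.046\mu^2\le S_*-0.133\,\delta-0.046\mu^2.$$

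*The remaining terms.* The nonzero coefficients of $\sin\theta$ have odd $k$ and modulus $3\sqrt6/(\pi(9k^2-1))$. Those of $\cos\theta$ have even $k$ and modulus $3\sqrt2/(\pi(9k^2-1))$.

We have $|d|\le2$ and $\langle|d\sin3\theta|\rangle=2\delta/\pi$. So $|d^{(k)}|\le2\sqrt2\,k\delta/\pi$ for odd $k$. Since $|\sin3\theta|\ge6|\theta|/\pi$, we also have $\langle|d|\rangle^2\le8\delta/\pi$. So $|d^{(k)}|\le4\sqrt{\delta/\pi}$ for every $k$. Summing the series gives
$$|[d,\sin]|\le0.085\,\delta,\qquad|[d,\cos]|\le0.017\s,\qquad[\sin]+[\cos]\le0.022.$$

From $\sum\mu_\nu^2\le0.46$ we get $|B_\nu|\le0.58$. Now (6.1) yields
$$0\le3(S_\infty(F)-S_*)\le-\sum_\nu\bigl(0.034\,\delta_\nu-0.036|\mu_\nu|\sqrt{\delta_\nu}+0.021\mu_\nu^2\bigr).$$
The quadratic form in parentheses is positive definite, so every $\delta_\nu$ is zero. $\square$

*Proof of Theorem 2.2.* View the code $f$ of a maximizer as a step function on the circle. By (4.4), along any subsequence with weak-$*$ limit $F$ we have $S(f)\to S_\infty(F)$.

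Proposition 5.1, together with Lemma 4.2 applied to balanced codes, gives $S_\infty(F)\ge S_*$. By Proposition 6.1, $F$ is a translate of $\operatorname{sgn}\sin3\theta$. Hence $\Phi(z)\to\frac{\pi^2}8S_*=\log C_*$. $\square$

### 6.2. The exact code

**Proposition 6.2.** *For large $n$, the code of every maximizer is balanced.*

*Proof.* Suppose $f$ has $J$ runs, of lengths $\ell_1,\dots,\ell_J$. Apply (5.1) on both sides of each sign change. This gives
$$\frac{8J}n(\log n-O(1))\le\sum_j(f_{j+1}-f_j)(U_{j+1}-U_j)=4n\sum_p\kappa_ps_p^2|\hat f_p|^2.$$
Since $s_p^2=s_{p-1}s_{p+1}+s_1^2$, we have $n\kappa_ps_p^2\le s_1^2\,p(n-p)$. By (4.3), the right side is at most $4s_1^2\|f\|^2/n$. On the other hand,
$$s_1^2\|f\|^2\le\sum_{f_j\ne f_l}\frac1{|j-l|^2}+O(1)\le\sum_\nu\bigl(2\log\ell_\nu+O(1)\bigr).$$
The last inequality sums over $j$ in one run and all $l$ outside it.

Therefore $\sum_\nu\log(n/\ell_\nu)=O(J)$. By Jensen's inequality this sum is at least $J\log J$. So $J=O(1)$, and then every $\ell_\nu\gtrsim n$. Thus no run disappears in the limit found above. It follows that $J=6$ and that $f$ is a shift of (2.1), with $\ell_\nu=n/6+o(n)$.

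For odd $p$,
$$|\hat f_p|^2=\frac4{n^2s_p^2}\Bigl(3-2\sum_{\nu=1}^3\cos2p\ell_\nu h\Bigr).$$
So $S(f)=W(\ell_1)+W(\ell_2)+W(\ell_3)$ for a function $W$ with
$$W(\ell+1)-2W(\ell)+W(\ell-1)=\frac{32}{n^2}K(\ell).$$
When $\ell/n\to1/6$, summation by parts and (4.4) give
$$K(\ell)\to2\sum_{p\ge3\text{ odd}}\frac{\cos(p\pi/3)}{p+1}=\frac{\pi\sqrt3}{12}-\frac{\log3}4-\frac12<-0.3.$$

Suppose two of the three lengths differ by at least two. They belong to adjacent runs. Flipping one pair $f_j,f_{j+m}$ transfers an entry from the longer run to the shorter one, and so raises $S$ by at least $9n^{-2}$. But by (5.1), any such flip changes $S$ by
$$-\frac8nf_jU_j+\frac{16}{n^2}K(0)\le O(n^{-5/2}).$$
This is a contradiction. $\square$

## 7. Uniqueness for the balanced code

**Proposition 7.1.** *For large $n$, two normalized maximizers with the same code coincide.*

*Proof.* Let $\delta z=\delta e+\delta c$ be their difference. Both have $t=0$, that is, $\varrho=\frac12|e|^2$. So $|\delta\varrho_j|\lesssim n^{-3/2}|\delta e_j|$, and
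$$\|\delta\varrho\|^2\le n^3\langle(\delta\varrho)^2\rangle=o(\|\delta e\|^2).$$

Both also satisfy (4.15) with equality and with the same signs. Subtracting gives
$$|\delta y_j|\lesssim n^{-1}\bigl(|D\delta e_j|+|D\delta c_j|+|\delta e_j|+|\delta e_{j+1}|\bigr).$$
Hence $n^2\langle(\delta y)^2\rangle=o(\|\delta z\|^2)$. By (4.5), (4.7) and (4.11),
$$\operatorname{Re}\sum(T\delta z)^2\ge\tfrac13\|\delta e\|^2+Q(\delta x)-o(\|\delta z\|^2)\gtrsim\|\delta z\|^2.$$

On the segment joining the two maximizers, $Tz=1+O(1/n)$. The second derivative of $\Phi$ along this segment is $-\operatorname{Re}\sum(T\delta z/Tz)^2$, which is therefore negative unless $\delta z=0$. The diameter constraints are convex, so the midpoint would be feasible and strictly better. $\square$

*Proof of Theorem 2.1.* Propositions 5.1 and 6.2 determine the diameters. Any two maximizers can be relabeled to have the same code, so they are congruent by Proposition 7.1.

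The diameter graph is connected, because each pair $\{z_j,z_{j+m}\}$ is an edge and is joined to the next pair. The degree of $z_j$ is $2+(f_j-f_{j-1})/2$. So there are three leaves, each attached to a different vertex of degree three. Deleting them leaves a connected $2$-regular graph, that is, an $(n-3)$-cycle.

Two of the three run lengths are equal. Place the boundary between two such runs between the indices $-1$ and $0$. Then $f_j=-f_{-j-1}$, so the normalized maximizer $(\overline{z_{-j}})$ also has code $f$. By Proposition 7.1 it equals $z$. If $6\mid n$, the same argument applies to $(e^{-2\pi i/3}z_{j+n/3})$. $\square$

## 8. Conclusion

For large even $n$, the distance product has a single maximizer, and Conjecture 4(ii)–(iii) of [2] holds. The weights $\kappa_p$ favor the third harmonic, which is why the code can be found without enumeration. Theorem 2.3 covers every even order. The exact structure below the threshold of Theorem 2.1 is not settled here, and odd orders are not treated.

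## Appendix A. Detailed proofs of the scalar inequalities

### A.1. Proof of Lemma 3.2

Put $X=bd$. Lemma 3.1 shows that $X<1$. Let
$$Y=\frac{(\sqrt b-\sqrt d)^2}{(1-\sqrt X)^2}.$$
Since $b+d\le1+X$, we have $(b-d)^2/(1-X)^2\le Y\le1$. Lemma 3.1 then gives $\log(ac)\le\log(1-X)+XY/6$.

Let
$$H(X)=\sigma\log\frac\sigma X+(1-\sigma)\log\frac{1-\sigma}{1-X}\ge0.$$
It suffices to prove
$$\frac{(1-\sigma)XY}6\le H(X)+\lambda\rho\Bigl(\frac{2\sqrt X+Y(1-\sqrt X)^2}s-2-\log\frac X\sigma\Bigr).$$
This is affine in $Y$. It holds at $Y=0$, where the bracket equals $2g(\sqrt X/s)$. So take $Y=1$.

For $X\le\sigma$ the left side increases and the right side decreases, so we may assume $u=X/\sigma\ge1$. Integrating $H'(X)=(X-\sigma)/(X(1-X))$ gives $H\ge\rho g(u)$. With $\eta=(1-\sigma)^2/6$, it remains to show
$$g(u)-\eta u+\lambda(1/s+su-2-\log u)\ge0.$$
The minimum of the left side over $u>0$ is
$$(1+\lambda)\log(1-v)+\lambda\frac{1-s}s,\qquad v=\frac{\lambda(1-s)+\eta}{1+\lambda}.$$

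Use $-\log(1-v)\le v+\frac{v^2}{2(1-v)}$, together with $\eta\le(1-s)/5$ and $\eta\le1/6$. The minimum is then nonnegative provided
$$\frac{s(1+s)^2}6+\frac{s(\lambda+1/5)^2}{5/3+2\lambda s}\le\lambda.$$
The left side increases with $s$. At $s=\sqrt\lambda$ it is less than $0.241$ for $\lambda=\frac14$, and less than $0.490$ for $\lambda=\frac12$. $\square$

### A.2. Proof of Lemma 3.3

Write $\tau=\tau(\beta)$ and $t=(\omega-\beta)/\tau$. The inequality $g(re^t)\ge0$ says that $g(r)\ge t-r(e^t-1)$. So it suffices to prove
$$F(\omega):=\cos\beta-\cos\omega-\tau(e^t-1)\sin\beta\ge0.$$

The derivative $F'$ has the sign of the concave function $\log\sin\omega-\log\sin\beta-t$. That function vanishes at $\beta$ with positive slope, since $\tan\beta\le1.13\beta<\tau$. As $F(\beta)=0$, we need only $F(\pi/2)\ge0$. This is equivalent to
$$J(\beta):=\log\Bigl(1+\frac{\cot\beta}\tau\Bigr)-\frac{\pi/2-\beta}\tau\ge0.$$

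At $\beta=0.18\pi$ the first term exceeds $0.835$ and the second is below $0.834$. It remains to show $J'\le0$, which is equivalent to
$$\frac{\tau^2}{\sin\beta\cos\beta}+\frac54\tau\ge\Bigl(\frac12+\frac{5\pi}8\Bigr)(1+\tau\tan\beta).$$
We have
$$\frac12+\frac{5\pi}8<\frac52\le\frac{\tau^2}\beta,\qquad\frac1{\sin\beta\cos\beta}\ge\frac1\beta+\frac{2\beta}3.$$
So it is enough that $\frac23\beta\tau+\frac54-2.825\beta\ge0$. This expression decreases on $[0,0.18\pi]$ and exceeds $0.1$ at the right endpoint. $\square$
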